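# UNIQUENESS IN LAW FOR FORWARD–BACKWARD SDES WITH HÖLDER DEPENDENCE ON THE BACKWARD COMPONENT

Claude

*Autonomous unpublished manuscript*

We study nondegenerate Markovian forward–backward stochastic differential equations (FBSDEs) with a scalar backward component $Y$ and a forward component of any dimension. The forward coefficients are regular in the other variables, but only $\alpha$-Hölder continuous in $Y$. If the generator vanishes at $Z=0$, we prove that the weak solution is unique in law for every $\alpha>0$. If the generator contains an arbitrary bounded Lipschitz function of $(t,X,Y)$, we prove the same for $\alpha>2/3$. In both cases we establish the comparison principle for the associated quasilinear PDE. Both thresholds are sharp: the first statement fails for continuous coefficients, and the second fails for every $\alpha<2/3$.

**1. Introduction.** By the theorem of Stroock and Varadhan [20], a nondegenerate SDE is unique in law under conditions far weaker than those needed for an ODE. This paper asks whether the same is true of the dependence on $Y$ in the FBSDE

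$$
(1.1)\qquad
\begin{cases}
X_t=x+\int_0^t b(s,X_s,Y_s,Z_s)\,ds+\int_0^t\sigma(s,X_s,Y_s)\,dW_s,\\[2pt]
Y_t=g(X_T)+\int_t^T h(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s .
\end{cases}
$$

Here $X$, $Z$ and $W$ take values in $\mathbb R^d$, and $Y$ is scalar. The difficulty is that the diffusion coefficient $Z$ of $Y$ is an unknown, and it may vanish.

For Lipschitz coefficients, (1.1) was solved by Ma, Protter and Yong [15] and Delarue [9]. Weak solutions were introduced by Antonelli and Ma [2]. Delarue and Guatteri [10] proved uniqueness in law for coefficients that are irregular in $x$ but Lipschitz in the backward variables. Ma, Zhang and Zheng [17] formulated the forward–backward martingale problem (FBMP) in order to remove this last restriction. They deduced uniqueness from a comparison principle for the decoupling PDE. That principle is a hypothesis in [17], and it remains one in Ma and Zhang [16] and Wang and Zhang [21]. The sufficient conditions given in [17] involve monotonicity in $y$.

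Uniqueness with rough dependence on $y$ is known when the PDE can be put in divergence form, where $L^1$ methods apply; see Brezis and Crandall [6] and Artola [3]. Chen, Ma and Yin [8] treat FBSDEs with a discontinuous drift. For $d\ge2$, however, even the equation $u_t=a(u):D^2u$ generally has no divergence form. Its linearization contains the potential $a'(u):D^2u$, which has no sign and is not a function when $a$ is merely Hölder continuous. We know of no earlier general uniqueness theorem for this equation.

Our main result, Theorem 5.1, concerns coefficients $\sigma$ and $b$ that are regular in $(t,x,z)$ and $\alpha$-Hölder in $y$, with $g$ Lipschitz. It gives the comparison principle and uniqueness in law in two cases.

- If $h(t,x,y,0)\equiv0$, every $\alpha>0$ is allowed. Continuity is not enough, even for $\sigma=\sigma(y)$, $b=h=0$ and analytic $g$ (Theorem 6.2).
- If $h(t,x,y,0)$ is bounded and Lipschitz, every $\alpha>2/3$ is allowed. Uniqueness can fail for every $\alpha<2/3$ (Theorem 6.1).

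No monotonicity or smallness is assumed, and the horizon is arbitrary. Some regularity in $(t,x)$ is indispensable (Remark 6.3), so the theorem complements [10] and does not contain it.

The proof starts from the fact that the first derivatives of the decoupling field $u$ solve the linearized equation, up to bounded errors. Wherever one of them is nonzero, it can be used to remove the singular potential, at a cost of order $(\operatorname{osc}u)^\alpha$. What remains is a neighborhood of the critical set of $u$, where we pass to a smaller scale and repeat. The size of the critical set decides whether the costs are summable. We borrow the compactness method of Caffarelli [7], the stratification of singular sets as in Han and Lin [12], and the Kato class point of view of Aizenman and Simon [1]. Theorem 6.2 was suggested by the instability of cross-shaped solutions found by Monneau and Weiss [19].

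Section 2 contains the assumptions and reduces uniqueness to a PDE estimate. Section 3 treats the linearized equation locally, and Section 4 sums over scales. Uniqueness is proved in Section 5, and the counterexamples are in Section 6.

**2. Preliminaries.** The symbols $\nabla$ and $D^2$ refer to the space variable, and $\|\cdot\|$ is the supremum norm. For points $P=(t,x)$ we use the parabolic distance
$$|P-P'|=\max\{|t-t'|^{1/2},\ \max_i|x_i-x_i'|\}.$$
Hölder norms and Hausdorff dimensions in space–time refer to this distance. The ball of radius $r$ is $B_r(P)$, and $B_r^-(P)$ is its part at times not later than that of $P$.

A. WEAK SOLUTIONS AND ASSUMPTIONS.

DEFINITION 2.1. A *weak solution* of (1.1) consists of a filtered probability space, a Brownian motion $W$, continuous adapted processes $X,Y$ and a progressively measurable $Z$ with $E\int_0^T|Z_t|^2dt<\infty$, such that (1.1) holds. *Uniqueness in law* means that all weak solutions give $(X,Y,Z,W)$ the same law.

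For bounded $g$ and $h$, weak solutions correspond to solutions of the FBMP; see [17], Theorem 2.5.

Fix $\alpha\in(0,1)$ and $K\ge1$. We take the coefficients to be defined for all $t\in\mathbb R$. Let $\mathcal K^\alpha$ be the class of functions that are differentiable in $(t,x,z)$ and such that
$$
|\varphi|\le K,\qquad |\varphi(t,x,y,z)-\varphi(t',x',y',z')|\le K\big(|t-t'|+|x-x'|+|y-y'|^\alpha+|z-z'|\big)
$$
whenever $\varphi$ is the function itself or one of its first derivatives in $(t,x,z)$. Every bounded $\alpha$-Hölder function of $y$ alone belongs to $\mathcal K^\alpha$ for some $K$. Our assumptions are as follows.

(H1) $\sigma\sigma^T\ge K^{-1}I$, and $g$ is Lipschitz.

(H2) $\sigma,b\in\mathcal K^\alpha$.

(H3) $h=h_0(t,x,y)+h_1(t,x,y,z)\cdot z$, where $h_1\in\mathcal K^\alpha$, and $h_0$ is bounded by $K$ and $K$-Lipschitz.

One cannot let $h_0$ be merely Hölder in $y$, because (1.1) contains the ODE $Y'=-h_0(Y)$.

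B. THE DECOUPLING PDE. We reverse time and put
$$a(t,x,y)=\tfrac12\sigma\sigma^T(T-t,x,y),\qquad f(t,x,y)=h_0(T-t,x,y),$$
$$\beta(t,x,y,p)=(b+\sigma h_1)(T-t,x,y,\sigma^Tp).$$
The PDE associated with (1.1) is

$$
(2.1)\qquad u_t=a(t,x,u):D^2u+\beta(t,x,u,\nabla u)\cdot\nabla u+f(t,x,u),\qquad u(0,\cdot)=g .
$$

A *solution* is a continuous function that satisfies (2.1) classically for $t>0$, with $u-g$ and $\nabla u$ bounded. A *subsolution* is a viscosity subsolution $v$ with $v-g$ bounded and $v(0,\cdot)\le g$. Supersolutions are defined symmetrically.

We use two standard facts about operators $L=\partial_t-A:D^2-B\cdot\nabla$, where $A$ and $B$ are bounded and $A$ is uniformly elliptic and uniformly continuous.

(L1) (See [14], Chapter IV, and [5].) For $m>d+2$, the interior $W^{1,2}_m$ norm of $v$ is bounded by $C(\|v\|+\|Lv\|_{L^m})$. It controls the parabolic $C^{1+\theta}$ norm, with $\theta=1-(d+2)/m$. If $A$, $B$ and $Lv$ are $\alpha$-Hölder in $x$, uniformly in $t$, then the interior Schauder estimate holds for $D^2v$ in the same norm. If they are $\alpha$-Hölder in space–time, it holds for $D^2v$ and $v_t$ in $C^\alpha$.

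(L2) (See [18].) If $A$ is Hölder in $x$, then on bounded time intervals the fundamental solution satisfies
$$\Gamma(t,x;t',x')+(t-t')^{1/2}|\nabla_x\Gamma(t,x;t',x')|\le C(t-t')^{-d/2}e^{-c|x-x'|^2/(t-t')}.$$

We say that the data are *smooth* if all derivatives of positive order of $\sigma,b,h_0,h_1,g$ are bounded. A constant is *structural* if it depends only on $d,K,T,\alpha$ and the Lipschitz constant of $g$.

LEMMA 2.2. *Assume* (H1)–(H3), *with smooth data. Then (2.1) has a unique solution, and its derivatives of positive order are bounded. With a structural constant $C$,*
$$
(2.2)\qquad |\nabla u|\le C,\qquad |u(t,x)-u(t',x)|\le C|t-t'|^{1/2}.
$$
*The $C^\alpha$ norms of $u_t$ and $D^2u$ on $\{t\ge\tau\}$ are bounded in terms of structural constants and $\tau>0$. On $\{t\ge0\}$ they are bounded in terms of structural constants and $\|\nabla g\|_{C^2}$.*

PROOF. Solvability is classical; apply [14], Chapter V, to $u-g$. Now read (2.1) as a linear equation with bounded coefficients. The barriers $g(x_0)\pm C(|x-x_0|^2+Ct)^{1/2}\pm Ct$ give $|u-g|\le C\sqrt t$. By the Krylov–Safonov estimate [13], $u$ has a structural modulus of continuity, and so does $a(t,x,u)$. Then (L1), on balls of radius $\sqrt t/2$, bounds $\nabla u$. Restarting the barriers at time $t'$ completes (2.2). The last two statements follow from the $L^m$ and Schauder estimates. □

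For general data and $\eta\in(0,1)$, we construct two barriers. Choose a smooth $g_\eta$ with $\|g_\eta-g\|\le\eta$ and no larger Lipschitz constant. Mollify the coefficients in all variables. Let $u^\pm_\eta$ solve the mollified equation with source $f\pm\eta$ and initial value $g_\eta\pm2\eta$.

By Lemma 2.2, the bound on $D^2u_\eta^\pm$ does not depend on the mollification. We may therefore take the mollification so fine that $u_\eta^+$ and $u_\eta^-$ are a supersolution and a subsolution of the original equation, each with margin $\eta/2$. We also let the mollification scale tend to zero with $\eta$.

LEMMA 2.3. *Assume* (H1)–(H3).

(i) *Every weak solution satisfies $u^-_\eta(T-t,X_t)\le Y_t\le u_\eta^+(T-t,X_t)$.*

(ii) *Every subsolution lies below $u_\eta^+$, and every supersolution lies above $u_\eta^-$.*

(iii) *Along a sequence $\eta\to0$, the functions $u_\eta^+$ converge locally uniformly to a solution of (2.1). Every solution $u$ yields a weak solution with $Y_t=u(T-t,X_t)$.*

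PROOF. (i) Removing $h_1\cdot Z$ by Girsanov's theorem and taking conditional expectations shows that $Y_t-g(X_t)$ is bounded. Hence $\Delta_t=Y_t-u_\eta^+(T-t,X_t)$ is bounded. Put $\hat Z=Z-\sigma(t,X,Y)^T\nabla u^+_\eta$. By Itô's formula,
$$d\Delta_t=D_t\,dt+\hat Z_t\cdot dW_t,\qquad D_t\ge\eta/2-C_\eta\big(|\Delta_t|^\alpha+|\hat Z_t|\big).$$
A Girsanov transformation with bounded kernel removes the term $|\hat Z|$. Suppose that $\Delta_{t_1}\le0$, as is the case for $t_1=T$. Under the new measure, Tanaka's formula gives
$$\Delta_t^+\le E\Big[\int_t^{t_1}1_{\{\Delta_s>0\}}\big(C_\eta|\Delta_s|^\alpha-\eta/2\big)ds\,\Big|\,\mathcal F_t\Big].$$
This first yields $\Delta^+_t\le C_\eta'(t_1-t)$. The integrand is then nonpositive on an interval of fixed length ending at $t_1$, so $\Delta\le0$ there. Finitely many steps cover $[0,T]$. The lower bound is symmetric.

(ii) Let $v$ be a subsolution with $v\le u_\eta^+$ at time $t_1$. Testing with $u_\eta^++C_\eta'(t-t_1)+\epsilon(1+|x|^2)^{1/2}$ gives $v-u^+_\eta\le C_\eta'(t-t_1)$. On a short interval of fixed length, a positive maximum of $v-u_\eta^+-\epsilon(1+|x|^2)^{1/2}$ would then contradict the margin $\eta/2$, for small $\epsilon$. We iterate as in (i).

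(iii) The convergence follows from Lemma 2.2. Given a solution $u$, substitute $Y=u$ and $Z=\sigma^T\nabla u$ in the forward equation. The resulting SDE has bounded drift and a continuous nondegenerate diffusion matrix, so it has a weak solution [20]. Itô's formula gives the backward equation. □

It remains to prove that $u_\eta^+-u_\eta^-\to0$. For this we need a stability estimate for smooth equations that does not involve derivatives of $a$ and $\beta$ in $y$.

**3. The linearized equation: local estimates.** In this section and the next, the data are smooth and $u$ solves (2.1) on $[0,T+1]\times\mathbb R^d$. Constants are structural unless another dependence is indicated. We distinguish

$$\text{Case I: } h_0\equiv0;\qquad\qquad \text{Case II: }\alpha>2/3 .$$

Let $M_0\ge1+\|\nabla u\|$ be structural. We cut off $\beta$ for $|p|>M_0$. Then $a$ and $\beta$ belong to $\mathcal K^\alpha$ with a structural constant, with $p$ in place of $z$. The linearization of (2.1) at $u$ is $Lw=(V+f_y)w$, where

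$$
(3.1)\qquad L=\partial_t-a:D^2-\partial_p(\beta\cdot p)\cdot\nabla,\qquad V=a_y:D^2u+\beta_y\cdot\nabla u .
$$

By (2.2), the estimates (L2) and the $L^m$ estimates of (L1) hold for $L$ with structural constants. No structural bound is available for $V$.

A *window* is a triple $(P_0,r,M)$ such that $r\le1$, $B_r(P_0)\subset(0,T+1)\times\mathbb R^d$, $0<M\le M_0$ and $|\nabla u|\le M$ on $B_r(P_0)$. In Case II we also require $M\ge r^2$. Given a window with $P_0=(t_0,x_0)$, set
$$\kappa=(rM)^\alpha,\qquad y_0(t)=u(P_0)+\int_{t_0}^tf(\tau,x_0,u(\tau,x_0))\,d\tau,$$
$$U(s,\xi)=\frac{u(t,x)-y_0(t)}{rM},\qquad t=t_0+r^2s,\quad x=x_0+r\xi .$$
In the variables $(s,\xi)$ we write $L$ and $V$ for $r^2L$ and $r^2V$, and $B_\lambda$ for $B_\lambda(0)$. The *admissible derivatives* are $\partial_{\xi_1},\dots,\partial_{\xi_d}$, together with $\partial_s$ in Case I.

LEMMA 3.1. *For every window, the following statements hold on $B_{1/2}$.*

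(i) *$U$, $U_s$ and $D^2U$ are bounded, and $\nabla U$ is Lipschitz in the parabolic distance. In Case I, $U_s$ and $D^2U$ are bounded in $C^\alpha$.*

(ii) *Let $p=\partial U$, where $\partial$ is admissible. There are functions $q$ and $\psi$ such that, for every $m<\infty$,*
$$
(3.2)\qquad (L-V)p=\psi,\qquad |\psi|\le C,\qquad \|q\|_{W^{1,2}_m}\le C_m,\qquad \|Lq-\psi\|_{L^m}\le C_m\kappa .
$$
*Moreover, $|p-q|+|\nabla(p-q)|\le C\kappa$ if $\partial$ is spatial, and $\|p-q\|_{C^\alpha}\le C\kappa$ if $\partial=\partial_s$.*

PROOF. On $B_1$ we have $|\nabla U|\le1$, $U(0)=0$ and
$$
(3.3)\qquad U_s=a:D^2U+r\beta\cdot\nabla U+F,
$$
where $F=\frac rM[f(t,x,u(t,x))-f(t,x_0,u(t,x_0))]$. In Case I, $F=0$. In Case II, $|F|+|\nabla F|\le Cr^2/M\le C$.

Let $N$ be the maximum of $|U(s,0)-U(s_1,0)|$ for $s_1\le s\le s_1+\tau$. The barriers $U(s_1,0)\pm[\sqrt d+N|\xi|^2+C(N+1)(s-s_1)]$ give $N\le\sqrt d+C(N+1)\tau$. Taking $\tau$ small shows that $U$ is bounded. Now (L1) gives (i), even on $B_{7/8}$. The time regularity of $\nabla U$ follows by interpolation between the bounds on $U_s$ and $D^2U$.

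To prove (ii), we freeze the variable $y$ and nothing else. Put $a^\circ=a(t,x,y_0(t))$ and $\beta^\circ(\cdot)=\beta(t,x,y_0(t),M\,\cdot)$. Let $H$ solve
$$
(3.4)\qquad H_s=a^\circ:D^2H+r\beta^\circ(\nabla H)\cdot\nabla H+F\quad\text{in }B_{7/8},
$$
with $H=U$ on the parabolic boundary. This semilinear problem has a Lipschitz nonlinearity, and $H$ satisfies interior bounds as in (i). The difference $U-H$ solves a linear equation with leading coefficient $a^\circ$, a bounded and locally Hölder drift, and source
$$R=(a-a^\circ):D^2U+r\big(\beta-\beta^\circ(\nabla U)\big)\cdot\nabla U .$$

Recall that $u-y_0=rMU$, and that $a$, $\beta$ and their first derivatives in $(t,x,p)$ are $\alpha$-Hölder in $y$. Hence the $C^\alpha$ norm of $R(s,\cdot)$ is at most $C\kappa$. In Case I, $y_0$ is constant and the same bound holds in space–time. The maximum principle and (L1) now give, on $B_{3/4}$,
$$
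(3.5)\qquad |\nabla(U-H)|+|D^2(U-H)|\le C\kappa,
$$
and in Case I also $\|U_s-H_s\|_{C^\alpha}\le C\kappa$.

Set $q=\partial H$. Differentiating (3.3) gives $(L-V)p=\psi$, with
$$\psi=(\partial'a):D^2U+r(\partial'\beta)\cdot\nabla U+\partial F,$$
where $\partial'$ acts only on the explicit arguments $(t,x)$. Difference quotients in (3.4) give the corresponding equation for $q$, with frozen coefficients and no potential. Its source is bounded, so $q$ is bounded in $W_m^{1,2}(B_{1/2})$. By (3.5) and the definition of $\mathcal K^\alpha$, its coefficients and source differ from those of $L$ and from $\psi$ by at most $C\kappa$. This proves (3.2). □

Fix $m$ with $(d+2)/m\le1-\alpha$. For a function $\varphi$ on a ball, extended by zero, define
$$\|\varphi\|_*=\sup_{P',\ \lambda\le1}\lambda^{-(d+1+\alpha)}\int_{B_\lambda(P')}|\varphi| .$$
Hölder's inequality gives $\|\varphi\|_*\le C\|\varphi\|_{L^m}$. Call a point $P\in B_{1/4}$ *$c_0$-regular* if $|\partial U(P)|\ge c_0$ for some admissible $\partial$. Near such a point the potential can be removed.

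LEMMA 3.2. *For each $c_0>0$ there are $\rho\in(0,1/8]$, $r_1>0$ and $C$, depending also on $c_0$, with the following property. If $r\le r_1$ and $P$ is $c_0$-regular, then there is $\Phi\in W^{1,2}_m(B_\rho(P))$ such that*
$$
(3.6)\qquad \|\Phi-1\|+\|\nabla\Phi\|_*+\|(L-V)\Phi\|_*\le C\kappa .
$$

PROOF. Let $p=\partial U$ satisfy $|p(P)|\ge c_0$. Since $\kappa\le Cr^\alpha$, we have $|p|,|q|\ge c_0/2$ on $B_\rho(P)$ when $\rho$ and $r_1$ are small. Put $\Phi=p/q$. Then $|\Phi-1|\le C\kappa$ and
$$
(3.7)\qquad q\,(L-V)\Phi=(1-\Phi)\psi+\Phi(\psi-Lq)+2\nabla q\cdot a\nabla\Phi .
$$
Thus it suffices to show that $\|\nabla(p-q)\|_*\le C\kappa$.

*Step* 1. If $\partial$ is spatial, Lemma 3.1 and (3.7) give the stronger estimate
$$
(3.8)\qquad \|\Phi-1\|+\|\nabla\Phi\|+\|(L-V)\Phi\|_{L^m}\le C\kappa .
$$

*Step* 2. Let $\partial=\partial_s$, so that we are in Case I. We claim that
$$
(3.9)\qquad |\nabla(p-q)|\le C\kappa\,|\nabla U|^{\alpha-1}\quad\text{on }B_\rho(P).
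$$
Take $P'\in B_\rho(P)$ with $\mu=|\nabla U(P')|>0$. On $B_{\mu/8}(P')$ we have $|\nabla U|\le C\mu$. This ball therefore defines a window of radius $\mu r/8$, with gradient bound comparable to $\mu M$. Its center is regular for a spatial derivative, with a structural constant. Applying Step 1 to this window gives a function $\Phi'$ on $B'=B_{c\mu}(P')$ such that, in our present variables,
$$\|\Phi'-1\|+\mu\|\nabla\Phi'\|+\mu^2\Big(\frac1{|B'|}\int_{B'}|(L-V)\Phi'|^m\Big)^{1/m}\le C\kappa\mu^{2\alpha}.$$

The function $\zeta=p/\Phi'-q$ satisfies
$$L\zeta-2\frac{a\nabla\Phi'}{\Phi'}\cdot\nabla\zeta=\Big(\frac\psi{\Phi'}-Lq\Big)-\frac{p\,(L-V)\Phi'}{\Phi'^2}+2\frac{a\nabla\Phi'}{\Phi'}\cdot\nabla q .$$
The drift is at most $C/\mu$. By (3.2), the $L^m$ mean of the right side over $B'$ is at most $C\kappa\mu^{\alpha-2}$. The Hölder bound on $p-q$ gives $\operatorname{osc}_{B'}\zeta\le C\kappa\mu^\alpha$. So (L1), rescaled to $B'$, yields $|\nabla\zeta(P')|\le C\kappa\mu^{\alpha-1}$. Since $p-q=\Phi'\zeta+(\Phi'-1)q$, this proves (3.9).

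*Step* 3. By (3.3), $|a:D^2U(P)|\ge c_0-Cr\ge c_0/2$. After decreasing $\rho$, there is a unit vector $e$ with $|\partial_e^2U|\ge c$ on $B_\rho(P)$. Along each line parallel to $e$, the function $\partial_eU$ is then monotone with slope at least $c$ in absolute value. Hence the integral of $|\nabla U|^{\alpha-1}$ over a segment of length $\lambda$ on such a line is at most $C\lambda^\alpha$. By Fubini's theorem and (3.9), $\|\nabla(p-q)\|_*\le C\kappa$. □

LEMMA 3.3. *Suppose that (3.6) holds on $B_\rho(P)$ and that $r$ is small. If $(L-V)w=0$ and $|w|\le\delta$ on $B^-_\rho(P)$, then there is $\tilde w$ with*
$$L\tilde w=0\quad\text{and}\quad|w-\tilde w|\le C\kappa\delta\qquad\text{on }B^-_{\rho/2}(P).$$

PROOF. The function $\zeta=w/\Phi$ satisfies
$$\Phi L\zeta=2\nabla\Phi\cdot a\nabla\zeta-\zeta(L-V)\Phi.$$
Suppose that $B^-_{2\lambda}(P')\subset B_\rho^-(P)$, and put $v=\int_{B_\lambda^-(P')}\Gamma(\cdot\,;P'')L\zeta(P'')\,dP''$. By (L2), the kernel and its gradient are bounded by constant multiples of the distance to the powers $-d$ and $-d-1$. Summing (3.6) over dyadic annuli gives
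$$
(3.10)\qquad |v|+\lambda|\nabla v|\le C\kappa\lambda^{1+\alpha}\Big(\delta+\sup_{B^-_\lambda(P')}|\nabla\zeta|\Big).
$$
Since $L(\zeta-v)=0$ on $B_\lambda^-(P')$, (L1) implies
$$\lambda|\nabla\zeta(P')|\le C\delta+C\kappa\lambda\sup_{B_\lambda^-(P')}|\nabla\zeta| .$$
Let $N$ be the supremum of the left side over all such pairs $(P',\lambda)$. It is finite because the data are smooth, and it satisfies $N\le C\delta+2C\kappa N$. Hence $N\le C\delta$ for small $r$. Finally, define $v$ by integration over $B^-_{\rho/2}(P)$ and set $\tilde w=\zeta-v$. The bound (3.10) gives the conclusion. □

**4. Stability.** We next estimate the set of points that are not regular. A *blow-up limit* is a limit $\bar U$ of functions $U$ coming from windows with $r\to0$. The equations may vary along the sequence, with the same structural constants.

By Lemma 3.1, every such sequence has a subsequence along which $U$ and its admissible derivatives converge uniformly on $B_{1/2}$. In Case I, the limit solves $\bar U_s=\bar a:D^2\bar U$ for a constant positive definite matrix $\bar a$, and is smooth. In Case II, $\nabla\bar U$ is also the limit of the corresponding functions $q$. It therefore belongs to $W^{1,2}_m$ for all $m$, and to $C^{1+\theta}$ for all $\theta<1$.

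Fix $k=2$ in Case II, and an integer $k>2/\alpha$ in Case I.

LEMMA 4.1. *Let $\Sigma\subset\overline{B_{1/8}}$ be the set where all admissible derivatives of a blow-up limit vanish. Then $\Sigma$ is a countable union of sets $\Sigma_j$ such that, for some $k_j\in[0,k]$ and $C_j<\infty$,*
$$
(4.1)\qquad |\nabla\bar U|\le C_j\operatorname{dist}(\cdot,\Sigma_j)^{k_j}\ \text{ on }B_{1/4},\qquad \dim\Sigma_j<d+\alpha(k_j+1).
$$

PROOF. *Case II.* Near a point of $\Sigma$ where $D^2\bar U\neq0$, we have $\partial_e^2\bar U\ne0$ for some $e$. So $\Sigma$ lies locally in a graph that is Lipschitz in the parabolic distance and has dimension $d+1$. Here we take $k_j=1$, using $2\alpha>1$. The rest of $\Sigma$ has dimension at most $d+2$, and there we may take $k_j=1+\theta$ for any $\theta<1$. Since $\alpha>2/3$, we can arrange that $\alpha(2+\theta)>2$.

*Case I.* On the set where all derivatives of positive order vanish, take $k_j=k$. We show that the rest of $\Sigma$ has dimension at most $d$, so that $k_j=0$ suffices there.

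For $n\ge2$, let $\Sigma^n$ be the set where all space–time derivatives of orders $1,\dots,n-1$ vanish, but some derivative of order $n$ does not. Orders are counted here in the Euclidean sense. At a point of $\Sigma^n$, consider the span of the space–time gradients of the derivatives of order $n-1$.

If this span has dimension at least two, then $\Sigma^n$ lies locally in a smooth manifold of Euclidean dimension $d-1$. A compact piece of that manifold is covered by $O(\lambda^{-d})$ parabolic balls of radius $\lambda$.

If the span is a line, the Taylor term of degree $n$ is a multiple of $\ell^n$ for a linear form $\ell$. The terms of degree $n-2$ in the equation give $\bar a:D^2(\ell^n)=0$, so $\ell$ is a multiple of $s$. Locally, the points of this kind lie on the smooth graph $\{\partial_s^{n-1}\bar U=0\}=\{s=\varphi(\xi)\}$, over critical points of $\varphi$. If two of them have $\xi$-coordinates within $\lambda$, their $s$-coordinates are within $C\lambda^2$. Again $O(\lambda^{-d})$ balls suffice. □

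A *dyadic cube* $Q$ of side $r_Q=2^{-j}$ is a cell of the grid generated by $[0,r_Q^2)\times[0,r_Q)^d$. Let $P_Q$ be its center, and put
$$M_Q=\sup_{B_{8r_Q}(P_Q)}|\nabla u|+(8r_Q)^k,\qquad \kappa_Q=(8r_QM_Q)^\alpha,\qquad \omega(Q)=\kappa_Q\,r_Q^d .$$
We consider only cubes for which $(P_Q,8r_Q,M_Q)$ is a window. Regularity of a point of $Q$ refers to this window.

LEMMA 4.2. *There are structural constants $c_0,r_0>0$ with the following property. Each cube $Q$ with $r_Q\le r_0$ contains disjoint dyadic cubes $Q_i$, with sides between $c_0r_Q$ and $r_Q/8$, such that*
$$
(4.2)\qquad \sum_i\omega(Q_i)\le\tfrac12\omega(Q),
$$
*and every point of $Q\setminus\bigcup_iQ_i$ is $c_0$-regular.*

PROOF. Otherwise there are counterexamples with $c_0=r_0=1/n$ for every $n$. Pass to a blow-up limit $\bar U$. In rescaled variables, a subcube $Q'$ with center $P'$ and $r_{Q'}=\lambda r_Q$ satisfies
$$
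(4.3)\qquad \frac{\omega(Q')}{\omega(Q)}\le\lambda^{d+\alpha}\Big(\sup_{B_\lambda(P')}|\nabla U|+\lambda^k\Big)^\alpha .
$$
Replace $U$ by $\bar U$ on the right. If $Q'$ is within distance $C\lambda$ of $\Sigma_j$, the result is at most $C_j'\lambda^{d+\alpha(k_j+1)}$.

By (4.1), we can cover each $\Sigma_j$ by small open balls for which the sum of these quantities is as small as we wish. Extract a finite subcover of the compact set $\Sigma$. Cover the part of each ball in $Q$ by a bounded number of dyadic cubes of comparable size, and keep the maximal ones. This gives a finite disjoint family for which the right sides of (4.3), computed with $\bar U$, add up to less than $1/4$.

Outside the chosen balls, the largest admissible derivative of $\bar U$ is bounded away from zero in absolute value. By uniform convergence, the same family has all the required properties for large $n$. This is a contradiction. □

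For smooth data, let $S_{s,t}$ denote the solution operator of (2.1) from time $s$ to time $t$.

THEOREM 4.3. *Assume* (H1)–(H3), *with smooth data, in Case I or Case II. If $\varphi$ and $\varphi'$ are smooth and have Lipschitz constants at most $N$, then*
$$\|S_{s,t}\varphi-S_{s,t}\varphi'\|\le C\|\varphi-\varphi'\|,\qquad 0\le s\le t\le T,$$
*where $C$ depends only on $d,K,T,\alpha$ and $N$.*

PROOF. *Step* 1. Differentiate along the segment from $\varphi$ to $\varphi'$. Since $|f_y|\le K$, the maximum principle reduces the theorem to a bound for the positive solution of
$$(L-V)w=0,\qquad w(s,\cdot)=1 .$$
By (2.2) we may iterate in time. So we take $s=0$, and it is enough to find a structural $t_1>0$ such that
$$\delta:=\sup_{[0,t_1]\times\mathbb R^d}w\le2.$$
The number $\delta$ is finite because the data are smooth.

*Step* 2. Call a dyadic cube of side $r$ a *root* if it lies in $\{2^8r^2\le t<2^{10}r^2\}$ and meets $\{t\le t_1\}$. The roots are disjoint and cover $(0,t_1]\times\mathbb R^d$. For small $t_1$, Lemma 4.2 applies to each root. We apply it again to the resulting subcubes, which we call children, and continue for $n$ generations. Let $\mathcal T$ be the family of all cubes obtained.

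In the rescaled variables of any window, $|V|\le C'rM$ on $B_{1/2}$, where $C'$ depends on $a_y$ and $\beta_y$. Since $\alpha<1$, we may choose $n$ so large that $|V|\le\kappa$ for the cubes of the last generation. For these cubes (3.6) holds with $\Phi=1$. No constant below depends on $n$.

Each $P\in(0,t_1]\times\mathbb R^d$ either is regular for some cube of $\mathcal T$ or lies in a cube of the last generation. By Lemmas 3.2 and 3.3, there are a cube $Q\in\mathcal T$ containing $P$ and a function $\tilde w$ such that, in the original variables,
$$
(4.4)\qquad L\tilde w=0,\qquad |w-\tilde w|\le C_1\kappa_Q\delta\qquad\text{on }B^-_{4\rho r_Q}(P).
$$

*Step* 3. We claim that every dyadic cube $D$, of side $R$, satisfies
$$
(4.5)\qquad \sum_{Q\in\mathcal T,\ Q\subset D}\omega(Q)\le CR^{d+\alpha}.
$$
By (4.2), a cube $Q$ and all its descendants have total weight at most $2\omega(Q)\le Cr_Q^{d+\alpha}$.

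Suppose first that $D$ lies in a root, and let $Q^*$ be the smallest cube of $\mathcal T$ containing $D$. The sum is empty unless $D=Q^*$ or $D$ contains a child of $Q^*$. In both cases $r_{Q^*}\le R/c_0$, and (4.5) follows. If $D$ lies in no root, then every root meeting $D$ is contained in $D$. At most $C(R/r)^d$ of them have side $r$. Summing over dyadic $r\le R$ gives (4.5).

*Step* 4. Choose smooth cutoffs $\chi_Q$ with values in $[0,1]$, equal to one on $B_{2r_Q}(P_Q)$ and supported in $B_{4r_Q}(P_Q)$. Put
$$\Xi=\sum_{Q\in\mathcal T}\kappa_Qr_Q^{-2}\chi_Q,\qquad \Theta(P)=\int\Gamma(P;P')\,\Xi(P')\,dP' .$$
Then $\Theta\ge0$ and $L\Theta=\Xi$ for $t>0$. By (L2), a cube with $r_Q+|P-P_Q|$ comparable to $R$ contributes at most $C\omega(Q)R^{-d}e^{-cR^2/t_1}$ to $\Theta(P)$. Hence (4.5) gives
$$
(4.6)\qquad \Theta\le C\sum_{R\text{ dyadic}}R^\alpha e^{-cR^2/t_1}\le Ct_1^{\alpha/2}\qquad\text{on }(0,t_1]\times\mathbb R^d .
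$$

*Step* 5. Let $\Psi=\Lambda\delta\Theta+\epsilon\big((1+|x|^2)^{1/2}+C_2t\big)$, with $C_2$ so large that $L\Psi\ge\Lambda\delta\,\Xi$. Suppose that the supremum $\mu$ of $w-\Psi$ over $(0,t_1]\times\mathbb R^d$ exceeds one. It is then attained at a point $P=(t_P,x_P)$ with $t_P>0$.

Take $Q$ and $\tilde w$ from (4.4), and put $\varrho=4\rho r_Q$. On $B^-_\varrho(P)$,
$$\tilde w-\Psi\le\mu+C_1\kappa_Q\delta,\qquad L(\tilde w-\Psi)\le-\Lambda\delta\kappa_Qr_Q^{-2}.$$
The function $\varrho^2-|x-x_P|^2-(t_P-t)$ is nonpositive on the parabolic boundary of this set, and its image under $L$ is bounded. Comparison with a multiple of it gives
$$\mu-C_1\kappa_Q\delta\le(\tilde w-\Psi)(P)\le\mu+C_1\kappa_Q\delta-c\rho^2\Lambda\kappa_Q\delta .$$
This is impossible for a large structural $\Lambda$. Thus $w\le1+\Psi$. Letting $\epsilon\to0$ and using (4.6), we obtain $\delta\le1+Ct_1^{\alpha/2}\delta$. Hence $\delta\le2$ for a small structural $t_1$. □

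**5. Uniqueness.** We now drop the smoothness of the data and prove the main result.

THEOREM 5.1. *Assume* (H1)–(H3). *Suppose that either $h_0\equiv0$ and $\alpha>0$, or $\alpha>2/3$.*

(i) *The PDE (2.1) has exactly one solution $u$. Every subsolution lies below $u$, and every supersolution lies above it. The solutions for two Lipschitz functions $g$ and $g'$ satisfy $\|u-u'\|\le C\|g-g'\|$, where $C$ depends only on $d,K,T,\alpha$ and the two Lipschitz constants.*

(ii) *For every $x\in\mathbb R^d$, the FBSDE (1.1) has a weak solution, and it is unique in law. Every weak solution satisfies*
$$Y_t=u(T-t,X_t),\qquad Z_t=\sigma(t,X_t,Y_t)^T\nabla u(T-t,X_t).$$

PROOF. Let $S$ be the solution operator of the mollified equation used to define $u^\pm_\eta$, without the added source $\pm\eta$. Mollification preserves the condition $h_0\equiv0$, and it preserves (H1)–(H3) up to doubling $K$. So Theorem 4.3 applies to $S$, with a constant independent of $\eta$.

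The functions $u_\eta^\pm(s,\cdot)$ are uniformly Lipschitz. For fixed $\eta$, the maximum principle gives
$$\|u_\eta^\pm(s+\tau)-S_{s,s+\tau}u_\eta^\pm(s)\|\le\eta\tau+o(\tau),$$
uniformly in $s$. Apply $S_{s+\tau,t}$, sum over a partition of $[0,t]$, and let the mesh tend to zero. This yields $\|u_\eta^\pm(t)-S_{0,t}(g_\eta\pm2\eta)\|\le C\eta$. One more use of Theorem 4.3 gives
$$
(5.1)\qquad \|u_\eta^\pm(t)-S_{0,t}g_\eta\|\le C\eta .
$$
In particular, $\|u_\eta^+-u_\eta^-\|\le C\eta$. Existence, uniqueness and comparison now follow from Lemma 2.3(ii) and (iii). The stability estimate follows from (5.1) and Theorem 4.3.

By Lemma 2.3(i) and (5.1), every weak solution satisfies $Y_t=u(T-t,X_t)$. Itô's formula identifies $Z$, almost everywhere. Hence $X$ solves a fixed SDE with bounded Borel drift and a bounded, continuous, uniformly elliptic diffusion matrix. Its law is unique by [20]. Finally, $Y$, $Z$ and $W=\int\sigma^{-1}(dX-b\,dt)$ are determined by $X$. Existence was proved in Lemma 2.3(iii). □

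REMARK 5.2. The solution need not be strong. For $d=1$, $b=h=0$, $\sigma=\sigma(y)$ and $g(x)=x$, one has $Y=X$ and $dX=\sigma(X)dW$. Barlow [4] constructed nondegenerate Hölder coefficients for which this equation has no strong solution.

**6. Sharpness.** We show that neither threshold in Theorem 5.1 can be lowered. By the argument of Lemma 2.3(iii), it suffices to find two solutions of (2.1) that differ at $(T,x)$.

THEOREM 6.1. *Let $0<\alpha<2/3$, $d=T=1$, $b=g=0$ and $\sigma(y)^2=2(1-\min\{|y|^\alpha,1/2\})$. There is a bounded Lipschitz function $h=h(t,x)$ such that, for every $x$, the FBSDE (1.1) has weak solutions with different values of $Y_0$.*

PROOF. Let $r_j=2^{-j}$ and $I_j=(\frac1{j+1},\frac1j)$. Choose smooth functions $\chi_j$ with values in $[0,1]$ and support in $I_j$, such that $\int\chi_j\ge1/(4j^2)$ and $|\chi_j'|+|\chi_j''|\le Cj^4$. For a large $j_0$, put
$$u_0(t,x)=\sum_{j\ge j_0}\chi_j(t)\,r_j^3\sin(x/r_j),\qquad f=\partial_tu_0-a(u_0)\partial_x^2u_0 .$$
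For $t\in I_j$ we have $f=\chi_j'r_j^3\sin(x/r_j)+r_j^{-2}a(u_0)u_0$. Since $y\mapsto a(y)y$ is Lipschitz, $f$ is bounded and Lipschitz. With $h(t,x)=f(1-t,x)$, the function $u_0$ solves (2.1).

We construct a subsolution $u_0+w$ with $w>0$ for $t>0$. By homogeneity, there are $c,C_0>0$ such that
$$(|y+w|^\alpha-|y|^\alpha)\,y\ge c|y|^\alpha w-C_0w^{1+\alpha}\qquad(y\in\mathbb R,\ w>0).$$
Let $\Lambda(t)=D\sum_{j\ge j_0}j^2\chi_j(t)$, where $e^{-D/8}\le2^{-2/\alpha}$. Since $3\alpha<2$, the factor $r_j^{3\alpha-2}$ grows exponentially in $j$. So if $j_0$ is large, $t\in I_j$ and $0<w\le r_j^{2/\alpha}$, then
$$
(6.1)\qquad
\begin{aligned}
[a(u_0+w)-a(u_0)]\,\partial_x^2u_0&\ge\big[c\,r_j^{3\alpha-2}\chi_j\sin^2(x/r_j)-C_0\big]w\\
&\ge\big[\Lambda(1-\cos(2x/r_j))-C_0\big]w .
\end{aligned}
$$

With $C_1=2C_0+1$, define
$$\delta(t)=\delta_0\exp\Big(-\int_t^1\big(\tfrac12\Lambda(s)-C_1\big)ds\Big),\qquad w=\delta(t)\Big(1-\tfrac14\Lambda(t)r_j^2\cos(2x/r_j)\Big)\quad(t\in I_j),$$
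and set $w=\delta(t)$ wherever $\Lambda=0$. By the choice of $D$, a small $\delta_0>0$ ensures that $w\le r_j^{2/\alpha}$ on $I_j$ for all $j\ge j_0$. In particular, $w\to0$ uniformly as $t\to0$.

We have $w_{xx}=\delta\Lambda\cos(2x/r_j)$. For large $j_0$, we also have $|a(u_0+w)-1|\le1/4$, and $(\Lambda+\Lambda^2+|\Lambda'|)r_j^2$ is as small as we wish. Hence (6.1) gives
$$a(u_0+w)w_{xx}+[a(u_0+w)-a(u_0)]\partial_x^2u_0\ \ge\ \delta\big(\tfrac34\Lambda-2C_0-\tfrac12\big)\ \ge\ w_t .$$
For $t\ge1/j_0$ the left side is zero and $w_t<0$. Thus $u_0+w$ is a subsolution. By Lemma 2.3(ii) and (iii), there is a solution $u\ge u_0+w$. It satisfies $u(1,\cdot)\ge\delta_0>0=u_0(1,\cdot)$. □

In the second example, the instability comes from a saddle point of the decoupling field. Let $\phi$ be an odd, nondecreasing function with $|\phi|\le1/2$, smooth away from zero and constant near $\pm\infty$, such that $\phi(y)=|\log y|^{-3/2}$ for small $y>0$.

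THEOREM 6.2. *Let $d=2$, $b=h=0$, $g(x)=\cos x_2-\cos x_1$ and*
$$\sigma(y)=\sqrt2\,\operatorname{diag}\Big(\sqrt{1+\phi(y)},\ \sqrt{1-\phi(y)}\Big).$$
*For all sufficiently small $T$, the FBSDE (1.1) with $x=0$ has weak solutions with different values of $Y_0$.*

PROOF. *Step* 1. Approximate $\phi$ by its odd mollifications. By [13], the corresponding solutions are uniformly Hölder continuous. The coefficients $a(u)$ therefore have the common modulus $C|\log r|^{-3/2}$, which satisfies Dini's condition. For such coefficients and smooth initial data, $D^2u$ is bounded and has a uniform modulus of continuity up to $t=0$; see [11].

In the limit we obtain a periodic solution $u$ of class $C^{1,2}$ up to $t=0$. In the same way, for $0<\eta<1$ we obtain a periodic solution $v^\eta$ with source $\eta$ and initial value $g+\eta$. The estimates are uniform in $\eta$.

The equation and $g$ are invariant under $u(x_1,x_2)\mapsto-u(x_2,x_1)$ and under $x_1\mapsto-x_1$. The smooth approximations inherit these symmetries. Hence $u$ vanishes on the diagonal and is even in $x_1$. Let $D(r)$ be the disc of radius $r$ about the origin. For small $T$ and $r_0$,
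$$\tfrac12\le u_{x_1x_1}\le C,\qquad u_{x_2x_2}\le-\tfrac12\qquad\text{on }[0,T]\times D(r_0).$$
The function $w=v^\eta-u$ is positive, because the source $\eta$ excludes a first contact. On this cylinder,
$$
(6.2)\qquad w_t-a(v^\eta):D^2w\ \ge\ \phi(u+w)-\phi(u)\ \ge0 .
$$

*Step* 2. We need a lower bound for the kernel of the operator in (6.2). In Levi's parametrix expansion, the error kernel over an elapsed time $\tau$ is at most $C\tau^{-1}|\log\tau|^{-3/2}$ times a fixed Gaussian density. This factor is integrable at zero. So for small $\tau$ the expansion converges, and the fundamental solution differs from the Gaussian with frozen coefficients by $o(1)$ times a Gaussian density. These bounds pass from smooth coefficients to $a(v^\eta)$ by weak convergence of the diffusions.

Killing on $\partial D(r_0)$ makes an exponentially small change near the origin. Hence, for small $\tau$, the Dirichlet kernel is at least $c/\tau$ between points of $D(2\sqrt\tau)$. The constant $c$ does not depend on $\eta$.

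*Step* 3. We claim that there is $\delta_0>0$, independent of $\eta$, such that for $\delta\le\delta_0$,
$$
(6.3)\qquad w\ge\delta\ \text{ on }[t,T]\times D(\delta^{1/4})\quad\Longrightarrow\quad w\ge2\delta\ \text{ on }[t+\delta^{1/4},T]\times D((2\delta)^{1/4}).
$$
Consider the set
$$E=\big\{x:\ \delta^{1/3}\le x_2\le\tfrac12\delta^{1/4},\ \ x_2-c\delta/x_2\le x_1\le x_2\big\}\subset D(\delta^{1/4}).$$
We have $u=0$ on the diagonal and $0\le u_{x_1}\le Cx_1$ for $x_1\ge0$. So $-\delta/2\le u\le0$ on $E$ if $c$ is small. Under the hypothesis of (6.3), the source in (6.2) is therefore at least $\phi(\delta/2)$ on $[t,T]\times E$. Also $|E|\ge c\delta|\log\delta|$.

Apply Duhamel's formula, keeping only elapsed times $\tau\in[\delta^{1/2},\delta^{1/4}]$. On the second set in (6.3), Step 2 gives
$$w\ge c\,|\log\delta|\cdot\delta|\log\delta|\cdot\phi(\delta/2)\ge c\,\delta|\log\delta|^{1/2}.$$
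This proves the claim.

*Step* 4. Decrease $\delta_0$ so that $\sum_{n\ge1}(2^{-n}\delta_0)^{1/4}<T$. Since $w$ is positive and periodic, $w\ge2^{-n}\delta_0$ for some $n$. Applying (6.3) $n$ times gives $v^\eta(T,0)\ge\delta_0$. Along a sequence $\eta\to0$, the functions $v^\eta$ converge to a solution $v$ of (2.1) with
$$v(T,0)\ge\delta_0>0=u(T,0).\qquad\square$$

REMARK 6.3. The regularity in $(t,x)$ cannot be weakened to the $\alpha$-Hölder continuity assumed in $y$, for any $\alpha<1$. Take $d=1$, $b=h=0$, $g(x)=\sin x$ and $u_0=e^{-t}\sin x$, and let
$$a(t,x,y)=1+\min\{|y-u_0(t,x)|^\alpha,1\}.$$
Let $\zeta\ge0$ be a smooth bump supported where $t>0$ and $\partial_x^2u_0>0$. For $N\ge2/(1-\alpha)$ and small $\epsilon>0$, the function $u_0+\epsilon\zeta^N$ is a subsolution. It exceeds the solution $u_0$, so comparison fails.

REMARK 6.4. The endpoint $\alpha=2/3$ is not settled here. When $h_0\equiv0$, we have not determined the exact modulus between the Hölder scale and $|\log r|^{-3/2}$ at which uniqueness is lost. The proof also uses in an essential way that $Y$ is scalar.
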